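\documentclass[a4paper,oneside,11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Out}{\mathrm{Out}(F_N)}
\newcommand{\Aut}{\mathrm{Aut}(F_N)}
\newcommand{\sys}{\mathrm{sys}}

\title{A combinatorial proof of the Handel--Mosher alternative for subgroups of $\Out$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Handel--Mosher and Horbez, a subgroup of $\Out$ with no finite orbit of proper free factors contains a fully irreducible element, and unless it is virtually cyclic, it contains two that generate a rank two free group. We prove this by studying limits of words, using no $\mathbb{R}$-trees, hyperbolic complexes or measures.
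\end{abstract}

\section*{Introduction}

Throughout, $F_N$ is a free group of finite rank $N\ge 2$. A subgroup $A$ is a \emph{proper free factor} if $F_N=A\ast A'$ with $A$ and $A'$ nontrivial. The group $\Out$ permutes the conjugacy classes of proper free factors, and $\Phi\in\Out$ is \emph{fully irreducible} if none of these classes is $\Phi$-periodic. We give a new proof of the following theorem. It goes back to Handel and Mosher \cite{HM09} for finitely generated subgroups, and is due to Horbez \cite{Hor16} as stated.

\begin{theo}\label{main}
Let $H$ be any subgroup of $\Out$. Then one of the following holds:
\begin{itemize}
\item two fully irreducible elements of $H$ generate a free group of rank two;
\item a fully irreducible element generates a finite index subgroup of $H$;
\item a finite index subgroup of $H$ fixes the conjugacy class of a proper free factor.
\end{itemize}
\end{theo}

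Horbez's proof is brief, but it draws on a large theory: the hyperbolicity of the free factor complex \cite{BF14}, the description of its boundary \cite{BR15,Ham12}, Reynolds' analysis of the trees in the boundary of outer space \cite{Rey12}, and results on length measures and stabilizers of such trees \cite{Gui00,KL11}. We use none of this. Besides basic facts about free groups, we only quote the Bestvina--Handel bound on the rank of a fixed subgroup and, for the virtually cyclic case alone, two classical properties of attracting laminations.

The starting point is that a limit of proper free factors contains at most one minimal lamination that fills $F_N$ (Section \ref{sec-thin}). Suppose that $H$ has no finite orbit of proper free factors. Baire's theorem gives a sequence $g_n\in H$ whose limiting minimal laminations all fill (Section \ref{sec-irr}). By a pigeonhole argument (Section \ref{sec-alt}), $g_n^{-1}$ lengthens the shortest loop of every proper free factor that does not contain a long piece of one of these laminations. No factor contains long pieces of two of them, and this sets up a ping-pong (Section \ref{sec-proof}).

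The plan of finding a generic limit point of $H$ in a compact space, and of treating stabilizers separately, is taken from \cite{Hor16}. Baire's theorem replaces the stationary measure used there. The graphs of Lemma \ref{graphs} are a simple form of the unfolding sequences of \cite{CHR15,NPR14}. The first two parts of Proposition \ref{thin} stand in for the minimality theorem of \cite{CHR15} and the finiteness theorem of \cite{Rey12}, and Lemma \ref{returns} is related to \cite[Proposition 2.4]{BFH97}. Section \ref{sec-alt} was inspired by the treatment of surviving illegal turns in \cite{BF14}, and ping-pong through flaring of lengths appears in \cite{BFH97}. Relative versions of Theorem \ref{main}, which we do not address, are proved in \cite{HM20,GH22}.

\section{Review}

\subsection{Free factors}

Fix a basis $x_1,\dots,x_N$ of $F_N$. We write $|w|$ for the cyclically reduced length of a conjugacy class $w$. A nontrivial element, or its conjugacy class, is \emph{simple} if it lies in a proper free factor. Free factors, and inclusions between them, are considered up to conjugacy. If $A$ and $B$ are free factors, the nontrivial intersections $A\cap\gamma B\gamma^{-1}$ fall into finitely many conjugacy classes, and each is a free factor of both $A$ and $\gamma B\gamma^{-1}$.

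A \emph{marked graph} is a finite connected graph without vertices of valence one, whose fundamental group is identified with $F_N$. Its vertices of valence at least $3$ cut it into at most $3N-3$ \emph{branches}. The noncontractible components of a subgraph determine a set of free factors, called a \emph{free factor system}. These factors are proper if the subgraph is. Every finite family of finitely generated subgroups is carried by a unique smallest free factor system. See \cite[Section 2.6]{BFH00} for these facts.

A group is never a finite union of cosets of infinite index subgroups \cite{Neu54}. We use this in the following form, referred to as \emph{Neumann's lemma}: in any group action, a finite set of points with infinite orbits has arbitrarily many pairwise disjoint translates.

\subsection{Laminations}

A \emph{line} is a bi-infinite reduced word, up to shift and inversion. A \emph{lamination} is a nonempty closed set of bi-infinite reduced words that is invariant under shift and inversion. Its lines are its \emph{leaves}, and their finite subwords are its \emph{words}. We write $\Lambda_n\to\Lambda$ if, for every $L$, the laminations $\Lambda_n$ and $\Lambda$ have the same words of length $L$ when $n$ is large. This makes the set of laminations a compact metrizable space, on which $\Out$ acts by homeomorphisms \cite{CHL08}.

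By compactness, two laminations meet if and only if they share arbitrarily long words, and every lamination contains a minimal one. If $M$ is minimal, each word of $M$ occurs, up to inversion, in every long enough word of $M$. Lines and conjugacy classes have unique reduced representatives in any marked graph. The leaves of a minimal lamination either all avoid a given edge, or all cross it with bounded gaps.

A \emph{labelled graph} is a graph whose edges are oriented and labelled by the $x_i$. A line is \emph{readable} in it if it is the label of a bi-infinite edge path. For a finitely generated subgroup $U\ne 1$, let $\Gamma_U$ be its Stallings graph, that is, the core of its Schreier graph \cite{Sta83}. The lines readable in $\Gamma_U$ form a lamination $\Lambda(U)$, which depends equivariantly on the conjugacy class of $U$. We write $\Lambda(w)$ for $\Lambda(\langle w\rangle)$, and say that $U$ \emph{carries} the leaves and sublaminations of $\Lambda(U)$. The fibre product of Stallings graphs shows that a line carried by both $U$ and $V$ is carried by some $U\cap\gamma V\gamma^{-1}$.

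A minimal lamination is \emph{filling} if no proper free factor carries it. Its leaves then cross every edge of every marked graph.

\subsection{Automorphisms}

The group $\Out$ is virtually torsion-free \cite{BT68}. An element that fixes all conjugacy classes of length at most $2$ has finite order \cite{CV86}, so an element of infinite order has a nonperiodic conjugacy class.

\begin{theo}[Bestvina--Handel {\cite[Theorem 6.1]{BH92}}]\label{scott}
The fixed subgroup of an automorphism of $F_N$ has rank at most $N$.
\end{theo}

Each $\Phi\in\Out$ has a finite set $\mathcal{L}(\Phi)$ of \emph{attracting laminations}. We need only the two properties below, the first of which describes the top stratum of a relative train track map. We write $f^n_\#(E)$ for the path obtained by tightening $f^n(E)$.

\begin{theo}[Bestvina--Feighn--Handel {\cite[Lemmas 3.1.9, 3.1.10, 3.1.15 and Corollary 3.3.1]{BFH00}}]\label{bfh}\leavevmode
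\begin{enumerate}
\item Every $\Phi\in\Out$ has a positive power represented by a map $f$ of a marked graph $\Gamma$, with an invariant proper subgraph $\Gamma'$, such that one of the following holds.
\begin{itemize}
\item The image of each edge crosses edges outside $\Gamma'$ at most once in total.
\item The lines all of whose finite subpaths occur in paths $f^n_\#(E)$, with $E$ an edge outside $\Gamma'$, form a lamination $\Lambda^+\in\mathcal{L}(\Phi)$. Each leaf of $\Lambda^+$ not contained in $\Gamma'$ is dense in $\Lambda^+$.
\end{itemize}
\item For every attracting lamination $\Lambda^+$, there is a homomorphism $\mathrm{Stab}(\Lambda^+)\to\mathbb{Z}$ whose kernel consists of the $\Psi$ with $\Lambda^+\notin\mathcal{L}(\Psi)\cup\mathcal{L}(\Psi^{-1})$.
\end{enumerate}
\end{theo}

\section{Limits of free factors}\label{sec-thin}

Call a lamination \emph{thin} if it is contained in a limit of laminations $\Lambda(A_n)$, where the $A_n$ are proper free factors. For instance, if the classes $w_n$ are simple, every limit of $\Lambda(w_n)$ is thin.

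\begin{prop}\label{thin}
Let $\Lambda$ be a thin lamination.
\begin{enumerate}
\item At most one minimal sublamination of $\Lambda$ is filling.
\item There is a finite set of proper free factors such that each nonfilling minimal sublamination of $\Lambda$ is carried by one of them.
\item Every finitely generated subgroup that carries a leaf of $\Lambda$ contains a simple element.
\end{enumerate}
\end{prop}

All three assertions come from reading $\Lambda$ in graphs with long branches. A labelled graph is called \emph{marked} if it is finite, has no vertex of valence one, and its labelling is a homotopy equivalence to the rose.

\begin{lemma}\label{graphs}
Let $\Lambda$ be thin. There are marked labelled graphs $G_j$ in which all leaves of $\Lambda$ are readable, and a fixed (possibly empty) labelled graph $B$, such that $B$ is a union of branches of each $G_j$. The other branches of $G_j$, called \emph{long}, exist, and their minimal length tends to infinity with $j$.
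\end{lemma}

\begin{proof}
Let $A$ be a proper free factor. Attach to a vertex of $\Gamma_A$ loops spelling a basis of a complementary factor. This gives a marked labelled graph in which $\Lambda(A)$ is readable. Multiplying one of these basis elements by a long element of $A$, we can make the graph as large as we like. Now fold it down to the rose \cite{Sta83}, one pair of edges at a time, erasing the folded edge whenever it has an endpoint of valence one. Each step removes one or two edges, and readable lines stay readable. So for every $j\ge N$, the lamination $\Lambda(A)$ is readable in a marked labelled graph with $j$ or $j+1$ edges.

For each $j$ there are finitely many such graphs, and being readable in a given one is a closed condition. Hence $\Lambda$ is readable in one of them, say $G_j$. As $G_j$ has at most $3N-3$ branches, we can pass to a subsequence along which the length of each branch is constant or tends to infinity, and the branches of constant length form a fixed labelled graph $B$.
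\end{proof}

Apply this to a thin filling minimal lamination $M$. Choose an interior vertex $p$ of a long branch $e$ of $G_j$. The visits to $p$ cut the leaves of $M$ into loops, the \emph{return loops}, of which there are finitely many. Their labels generate a subgroup $W_e\subseteq F_N$ that carries $M$. Each return loop is simple: either it is freely homotopic into the complement of $e$, or it crosses $e$ exactly once and is primitive.

\begin{lemma}\label{returns}
Let $U$ be a finitely generated subgroup that carries $M$. For all large $j$ and every long branch $e$ of $G_j$, a finite index subgroup of $W_e$ lies in a conjugate of $U$.
\end{lemma}

\begin{proof}
A \emph{lift} of a nonempty word of $M$ is a path in $\Gamma_U$ with this label. Since $\Gamma_U$ is folded, restricting lifts to a subword is injective. Let $d\ge1$ be the least number of lifts of a word of $M$. By minimality of $M$, every long enough word of $M$ has exactly $d$ lifts. For large $j$ this applies to the label of $e$. Its lifts send $p$ to a set $D$ of $d$ vertices of $\Gamma_U$.

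Extend a return loop at both ends, so that it begins and ends with a full crossing of $e$. The result is a word of $M$ with $d$ lifts, and these restrict bijectively to the lifts of either crossing. So reading the return loop permutes $D$. Thus $W_e$ acts on $D$, and the stabilizer of a vertex lies in a conjugate of $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
Take the graphs $G_j$ given by Lemma \ref{graphs}. If two minimal sublaminations of $\Lambda$ cross a common long branch of $G_j$ for infinitely many $j$, they share arbitrarily long words, so they are equal. A filling one crosses every branch, which proves (1). It also follows that at most $3N-3$ minimal sublaminations are not carried by one of the proper free factors defined by $B$, which proves (2).

For (3), let $M$ be a minimal sublamination of $\Lambda\cap\Lambda(U)$. If a proper free factor $A$ carries $M$, then $U$ intersects a conjugate of $A$ nontrivially. Otherwise, by Lemma \ref{returns}, a conjugate of $U$ contains a nontrivial power of a return loop.
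\end{proof}

\section{An alternative for sequences of automorphisms}\label{sec-alt}

Let $\mathcal{Y}=\{x_1,\dots,x_N,x_1x_2,\dots,x_1x_N\}$. All elements of $\mathcal{Y}$ are simple.

\begin{prop}\label{alternative}
Let $\Phi_n\in\Out$, and let $w_n$ be nontrivial conjugacy classes with $|\Phi_n^{-1}w_n|\le C|w_n|$ for some constant $C$. Assume that $\Lambda(w_n)\to\Lambda$, and that $\Lambda(\Phi_ny)\to\Lambda_y$ for all $y\in\mathcal{Y}$. Then either
\begin{enumerate}
\item $\Lambda$ meets some $\Lambda_y$, or
\item there is a finitely generated subgroup $U$ carrying a leaf of $\Lambda$ such that, for infinitely many $n$, the $\Phi_n^{-1}$ have representatives in $\Aut$ that all agree on $U$.
\end{enumerate}
\end{prop}

Finite generation of $U$ will come from the next lemma.

\begin{lemma}\label{rank}
Every sequence $\psi_n\in\Aut$ has a subsequence for which the subgroup $U=\{\gamma\in F_N:\psi_n(\gamma)\text{ is eventually constant}\}$ has rank at most $N$.
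\end{lemma}

\begin{proof}
By diagonal extraction, assume that for each $\gamma$ the sequence $\psi_n(\gamma)$ is eventually constant or eventually injective. Let $V_n$ be the fixed subgroup of $\psi_{n+1}^{-1}\psi_n$. For given $\gamma$ and large $n$, we have $\gamma\in V_n$ if and only if $\gamma\in U$. So each finite connected subgraph of the Schreier graph of $U$ embeds in that of some $V_n$, and has rank at most $N$ by Theorem \ref{scott}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alternative}]
We work in the Cayley tree of $F_N$. Represent $\Phi_n$ by an automorphism $\phi_n$ such that the axis of $\phi_n(x_1)$ contains the vertex $1$. The path from $1$ to the axis of $\phi_n(x_i)$ runs along the axis of $\phi_n(x_1)$ and then, if these axes are disjoint, along the bridge between them. This bridge lies in the axis of $\phi_n(x_1x_i)$. So $\phi_n(x_i)$ is a concatenation of at most five words of the laminations $\Lambda(\Phi_ny)$. Assume that (1) fails. Then there is $L$ such that, for all large $n$, no word of $\Lambda(w_n)$ of length $L$ occurs in any $\phi_n(x_i)$.

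Fix a large $n$, and omit it from the notation for the moment. Represent $\Phi^{-1}w$ by a cyclically reduced word $u_1\cdots u_m$, and extend its letters periodically to $(u_i)_{i\in\mathbb{Z}}$. Define vertices $p_i$ by $p_0=1$ and $p_i=p_{i-1}\phi(u_i)$. Let $q_i$ be the projection of $p_i$ to the axis of $\phi(u_1\cdots u_m)$, which we order in the direction of translation. Then $q_{i+m}$ lies at distance $|w|$ ahead of $q_i$. Also $d(q_{i-1},q_i)<L$, because $[q_{i-1},q_i]$ is a point or lies in $[p_{i-1},p_i]$.

Call $i$ a \emph{record} if $q_i$ lies strictly ahead of all $q_l$ with $l<i$. The set of records is nonempty and $m$-periodic, and the projections at consecutive records are less than $L$ apart. So a period contains at least $|w|/L$ records, and the mean gap $\theta$ between records is at most $CL$. List the records in increasing order as $(i_k)_{k\in\mathbb{Z}}$, so that the periodic sequence $i_k-k\theta$ is maximal at $k=0$. Then
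\begin{equation}\label{gaps}
i_k-i_0\le CLk\qquad\text{for all }k\ge0.
\end{equation}
The points $q_{i_k-1},q_{i_k},q_{i_{k+1}}$ are distinct and appear in this order, so $q_{i_k}$ is the median of $p_{i_k-1},p_{i_k},p_{i_{k+1}}$. Therefore
\begin{equation}\label{median}
q_{i_k}=p_{i_k}\,\delta_n(t_k),
\end{equation}
where $\delta_n(t_k)\in F_N$ depends only on $\phi_n$ and on the word $t_k=u_{i_k}u_{i_k+1}\cdots u_{i_{k+1}}$.

Now let $n$ vary. By \eqref{gaps} and diagonal extraction, we can assume that for each $k\ge0$, the word $t_k$ and the element $q_{i_k}^{-1}q_{i_{k+1}}$ are independent of $n$ when $n$ is large. By \eqref{gaps} again, infinitely many of the limiting gaps $i_{k+1}-i_k$ are at most $2CL$. So the limiting $t_k$ equals one word $t$ for all $k$ in an infinite set $I$. Let $l=\min I$, and put
\[
\psi_n(\gamma)=\phi_n^{-1}\bigl(\delta_n(t)\,\gamma\,\delta_n(t)^{-1}\bigr).
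\]
This automorphism represents $\Phi_n^{-1}$. For $k\in I$, the eventual value $\gamma_k$ of $q_{i_l}^{-1}q_{i_k}$ is a word of $\Lambda$ of length at least $k-l$. By \eqref{median}, for large $n$ we have $\psi_n(\gamma_k)=u_{i_l+1}\cdots u_{i_k}$, which is independent of $n$.

Thus the subgroup $U$ given by Lemma \ref{rank} contains every $\gamma_k$. As $U$ is finitely generated, the $\psi_n$ eventually agree on $U$. Moreover each $\gamma_k$ is readable in $\Gamma_U$, apart from a prefix and a suffix of bounded length, so $\Lambda(U)$ meets $\Lambda$.
\end{proof}

\section{Irreducible subgroups of $\Out$}\label{sec-irr}

Say that $H\subseteq\Out$ is \emph{irreducible} if every conjugacy class of proper free factors has an infinite $H$-orbit. This property passes to finite index subgroups. The aim of this section is to establish the two propositions below.

\begin{prop}\label{sequence}
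Let $H$ be irreducible. There are a sequence $g_n\in H$ and a finite set $\mathcal{M}$ of thin filling minimal laminations with the following property. Let $\varepsilon=\pm1$, and let $w_n$ be simple classes, defined for infinitely many $n$, such that $|g_n^{-\varepsilon}w_n|/|w_n|$ is bounded. Then every limit point of $\Lambda(w_n)$ contains a member of $\mathcal{M}$.
\end{prop}

\begin{prop}\label{stabilizer}
A torsion-free irreducible subgroup that preserves a thin filling minimal lamination is cyclic.
\end{prop}

Both proofs use a version of Neumann's lemma for inclusions.

\begin{lemma}\label{avoid}
Let $H$ be irreducible, and let $\mathcal{A},\mathcal{B}$ be finite sets of proper free factors. There is $h\in H$ such that no member of $h\mathcal{A}$ is contained in a member of $\mathcal{B}$.
\end{lemma}

\begin{proof}
We induct on the maximal rank $r$ in $\mathcal{B}$, the case $\mathcal{B}=\emptyset$ being trivial. By Neumann's lemma there are pairwise disjoint translates $h_0\mathcal{B},\dots,h_m\mathcal{B}$, where $m=|\mathcal{A}|$. Let $\mathcal{B}'$ be the finite set of nontrivial intersections of conjugates of two factors taken from different translates. All these have rank less than $r$, so by induction some $h$ satisfies the conclusion for $\mathcal{B}'$. Then each member of $h\mathcal{A}$ is contained in a member of $h_i\mathcal{B}$ for at most one $i$. Some index $i$ is therefore unused, and $h_i^{-1}h$ satisfies the conclusion for $\mathcal{B}$.
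\end{proof}

\paragraph*{A generic sequence.}

\begin{lemma}\label{baire}
Let $H$ be irreducible. There is a sequence $g_n\in H$ such that, for every simple class $w$, the laminations $\Lambda(g_nw)$ and $\Lambda(g_n^{-1}w)$ converge, and no leaf of their limits $\Lambda_w^+$ and $\Lambda_w^-$ is carried by a proper free factor.
\end{lemma}

\begin{proof}
Consider the compact metrizable space of all families $\omega=(\Lambda_w^+,\Lambda_w^-)_w$ of pairs of laminations, indexed by the simple classes. Let $\Omega$ be the closure of the set of points $\omega_g=(\Lambda(gw),\Lambda(g^{-1}w))_w$ with $g\in H$. All coordinates of points of $\Omega$ are thin. The group $H\times H$ acts on $\Omega$ by the homeomorphisms
\[
(a,b)\,\omega=(a\Lambda^+_{b^{-1}w},\,b\Lambda^-_{a^{-1}w})_w,
\]
which send $\omega_g$ to $\omega_{agb^{-1}}$. Let $K\subseteq\Omega$ be a minimal nonempty closed invariant set. For a simple class $w$ and a proper free factor $A$, the set
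\[
Z^\pm(w,A)=\{\omega\in K:\Lambda_w^\pm\text{ meets }\Lambda(A)\}
\]
is closed. There are countably many such sets, and $H\times H$ permutes them, preserving the sign and the rank of $A$. By Baire's theorem, we can choose $\omega=(\Lambda_w^+,\Lambda_w^-)_w$ in $K$ outside all those that have empty interior. It suffices to show that they all have empty interior, for then any sequence with $\omega_{g_n}\to\omega$ will do.

Suppose not, and choose one with nonempty interior for which the rank $r$ of $A$ is least. By symmetry, assume that its sign is $+$. As $K$ is minimal and compact, it is covered by finitely many translates $Z^+(w_i,A_i)$. Let $\mathcal{B}$ be the union of the finite sets that Proposition \ref{thin}(2) assigns to the coordinates $\Lambda^+_{w_i}$ of $\omega$.

Let $h\in H$. The point $(h^{-1},1)\omega$ lies in some $Z^+(w_i,A_i)$, so $hA_i$ carries a minimal sublamination of $\Lambda^+_{w_i}$. This sublamination is also carried by a member of $\mathcal{B}$, hence by the intersection $A'$ of $hA_i$ with a conjugate of that member. Then $\omega\in Z^+(w_i,A')$, so $A'$ has rank at least $r$, and $A'=hA_i$. Thus for every $h\in H$, some $hA_i$ is contained in a member of $\mathcal{B}$. This contradicts Lemma \ref{avoid}.
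\end{proof}

\begin{proof}[Proof of Proposition \ref{sequence}]
Take $g_n$ from Lemma \ref{baire}, and let $\mathcal{M}$ be the set of minimal sublaminations of the $\Lambda_y^\pm$ with $y\in\mathcal{Y}$. These are thin and filling, so $\mathcal{M}$ is finite by Proposition \ref{thin}(1).

Pass to a subsequence along which $\Lambda(w_n)$ converges to a given limit point $\Lambda$, and apply Proposition \ref{alternative} to $\Phi_n=g_n^\varepsilon$. In its first case, $\Lambda$ contains a member of $\mathcal{M}$. In its second case, since $\Lambda$ is thin, $U$ contains a simple element $c$ by Proposition \ref{thin}(3). Then $g_n^{-\varepsilon}c$ equals one simple class $c'$ for infinitely many $n$. So one of $\Lambda_c^\pm$ is $\Lambda(c')$, contrary to Lemma \ref{baire}.
\end{proof}

\paragraph*{Stabilizers.}
Let $M$ be a thin filling minimal lamination, and let $G_j$ and $B$ be given by Lemma \ref{graphs} for $M$.

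\begin{lemma}\label{splitting}
Let $\phi\in\Aut$ be the identity on a finitely generated subgroup that carries $M$. For all large $j$ and every long branch $e$ of $G_j$, the number of times a conjugacy class crosses $e$ is $\phi$-invariant.
\end{lemma}

\begin{proof}
By Lemma \ref{returns}, after changing $\phi$ by an inner automorphism, it is the identity on a finite index subgroup of $W_e$. Roots are unique in $F_N$, so it is the identity on $W_e$.

Let $G'$ be the complement in $G_j$ of the interior of $e$. Each return loop consists of half of $e$, a path in $G'$, and half of $e$. Build a graph $\Delta$ from an arc $[a,b]$ representing $e$ by attaching, at the appropriate endpoints, one arc for each of these paths in $G'$. There is a natural map $\Delta\to G_j$, and the image of its fundamental group is $W_e$. Let $\Delta'=\Delta\smallsetminus(a,b)$, and let $W_a,W_b\subseteq W_e$ be the images of $\pi_1(\Delta',a)$ and $\pi_1(\Delta',b)$. The smallest free factor system $\mathcal{F}$ carrying $W_a$ and $W_b$ is $\phi$-invariant.

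We claim that $\mathcal{F}$ is the system defined by $G'$. Otherwise, replace $G'$ by a homotopy equivalent graph, without vertices of valence one, in which a proper subgraph represents $\mathcal{F}$. Homotope each component of $\Delta'$ into that subgraph or to a vertex, and reattach $e$ at the images of $a$ and $b$. Now $\Delta$ maps into a proper subgraph of a marked graph. So $W_e$ lies in a proper free factor, which is impossible as it carries $M$.

Both $W_a$ and $W_b$ are nontrivial. Indeed, if $\Delta'$ is connected, they are conjugate and $\mathcal{F}\neq\emptyset$. If it is not, they generate $W_e$, and each lies in a proper free factor.

Let $S$ be the Bass--Serre tree of the one-edge free splitting dual to $e$. By the claim, $\phi$ permutes its vertex stabilizers, so it induces a $\phi$-equivariant permutation of its vertices. This permutation fixes the two adjacent vertices fixed by $W_a$ and $W_b$. There is only one orbit of edges, so it is an automorphism of $S$. Hence translation lengths in $S$, which count crossings of $e$, are $\phi$-invariant.
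\end{proof}

\begin{proof}[Proof of Proposition \ref{stabilizer}]
Let $H$ be torsion-free and irreducible, and suppose that it preserves $M$. We show that $M\in\mathcal{L}(\Phi)\cup\mathcal{L}(\Phi^{-1})$ for every $\Phi\neq1$ in $H$. By Theorem \ref{bfh}(2), $H$ then embeds in $\mathbb{Z}$.

Closing up a leaf between two occurrences of a long word gives classes $u$ with $\Lambda(u)$ arbitrarily close to $M$. Since $\Phi^nM=M$, we can choose classes $u_n$ such that both $\Lambda(u_n)$ and $\Lambda(\Phi^nu_n)$ tend to $M$. Replacing $\Phi$ by $\Phi^{-1}$ and $u_n$ by $\Phi^nu_n$ if necessary, we have $|u_n|\le|\Phi^nu_n|$ for infinitely many $n$. Apply Proposition \ref{alternative} to a subsequence of $\Phi_n=\Phi^n$ and $w_n=\Phi^nu_n$.

In its first case, $M$ lies in the limit of a subsequence of $\Lambda(\Phi^ny)$, for some $y\in\mathcal{Y}$. Along it $|\Phi^ny|\to\infty$, because $y$ is simple and $M$ is filling. Take $f$, $\Gamma$ and $\Gamma'$ from Theorem \ref{bfh}(1). The circuit representing $\Phi^ny$ in $\Gamma$ is a concatenation of boundedly many subpaths of paths $f^k_\#(E)$. So such paths contain arbitrarily long leaf segments of $M$, and by minimality each leaf segment occurs in one of them. Long leaf segments cross edges outside $\Gamma'$ many times. This forces $E$ to lie outside $\Gamma'$ and rules out the first possibility in Theorem \ref{bfh}(1). Hence $M\subseteq\Lambda^+$. The leaves of $M$ are not contained in $\Gamma'$, so $M=\Lambda^+\in\mathcal{L}(\Phi)$.

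It remains to exclude the second case. There, a nontrivial power $\Psi$ of $\Phi$ has a representative that is the identity on a finitely generated subgroup carrying $M$. Choose a class $w$ with $|\Psi^nw|\to\infty$, and a minimal sublamination $M'$ of a limit point of $\Lambda(\Psi^nw)$. Let $h\in H$. As $hM=M$, Lemma \ref{splitting} applies to a representative of $h\Psi h^{-1}$. So for large $j$, the number of times $h\Psi^nw$ crosses the long branches of $G_j$ is independent of $n$. The leaves of $hM'$ therefore cross long branches finitely many times, and by minimality they never do. Thus one of the proper free factors defined by $B$ carries $hM'$.

Let $A$ be a free factor of least rank that carries $M'$. It is proper, and taking intersections shows that $hA$ is contained in every free factor that carries $hM'$. So for every $h\in H$, the factor $hA$ is contained in one of the factors defined by $B$. This contradicts Lemma \ref{avoid}.
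\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

If $H$ is not irreducible, the third conclusion holds. So assume that it is, and take $g_n$ and $\mathcal{M}$ from Proposition \ref{sequence}. Suppose first that some member of $\mathcal{M}$ has a finite $H$-orbit. Then a torsion-free finite index subgroup of $H$ preserves it. This subgroup is irreducible, so it is cyclic by Proposition \ref{stabilizer}, and its generator is fully irreducible. This is the second conclusion.

Otherwise, Neumann's lemma gives $a_1,\dots,a_4\in H$ such that the sets $a_i\mathcal{M}$ are pairwise disjoint. Put
\[
\alpha_{1,n}=a_1g_na_2^{-1},\qquad\alpha_{2,n}=\alpha_{1,n}^{-1},\qquad\alpha_{3,n}=a_3g_na_4^{-1},\qquad\alpha_{4,n}=\alpha_{3,n}^{-1}.
\]
Each $\alpha_{i,n}$ has the form $a_ig_n^{\varepsilon_i}b_i$, with $\varepsilon_i=\pm1$ and $b_i$ independent of $n$. For a proper free factor $A$, let $\sys(A)$ be the least value of $|w|$ over nontrivial $w\in A$. We claim that for all large $n$, every proper free factor $A$ satisfies
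\begin{equation}\label{flaring}
\sys(\alpha_{i,n}^{-1}A)\le\sys(A)\quad\text{for at most one }i\in\{1,2,3,4\}.
\end{equation}

If not, there are two fixed indices and, for infinitely many $n$, a factor $A_n$ that satisfies the inequality for both. We can assume that $\Lambda(A_n)$ converges to a thin lamination $\Lambda$. Let $i$ be one of the two indices, and choose $w_n\in A_n$ such that $\alpha_{i,n}^{-1}w_n$ realizes $\sys(\alpha_{i,n}^{-1}A_n)$. Then $|\alpha_{i,n}^{-1}w_n|\le|w_n|$. The elements $a_i$ and $b_i$ change lengths by bounded factors, so Proposition \ref{sequence} applies to the classes $a_i^{-1}w_n$. It shows that $\Lambda$ contains a member of $a_i\mathcal{M}$. The same holds for the other index, so $\Lambda$ contains two distinct filling minimal laminations. This contradicts Proposition \ref{thin}(1) and proves the claim.

Fix $n$ for which \eqref{flaring} holds, and drop it from the notation. Suppose that a nonempty cyclically reduced word $\beta_1\cdots\beta_m$ in $\alpha_1^{\pm1},\alpha_3^{\pm1}$ fixes the conjugacy class of a proper free factor $A$. The classes $A_k=(\beta_1\cdots\beta_k)^{-1}A$ are then indexed by $\mathbb{Z}/m\mathbb{Z}$. Choose $k$ such that $\sys(A_k)$ is maximal. We have $A_{k-1}=\beta_kA_k$ and $A_{k+1}=\beta_{k+1}^{-1}A_k$, and the letters $\beta_k$ and $\beta_{k+1}^{-1}$ are distinct. This contradicts \eqref{flaring}.

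Positive powers of a cyclically reduced word are cyclically reduced. So every nonempty cyclically reduced word in $\alpha_1^{\pm1},\alpha_3^{\pm1}$ is fully irreducible, and in particular nontrivial. Hence $\alpha_1$ and $\alpha_3$ generate a free group of rank two, all of whose nontrivial elements are fully irreducible.\qed

\end{document}
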